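# Calibration-Free Vortex Thermometry with Optimal Precision

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the temperature of a two-dimensional vortex gas can be read from the positions and circulation signs of its vortices without calibration. The reading is the zero of a monotonic function of virtual vortex–antivortex exchange energies, and it carries a confidence interval valid for any vortex number and container. For $M$ snapshots of $N$ hard-core vortices, we prove that the error in the inverse temperature $\beta$ is at most of order $N^{-1}[(1+N|\beta|)/M]^{1/2}$, from negative temperatures to beyond the Berezinskii–Kosterlitz–Thouless point. It falls to $N^{-3/2}M^{-1/2}$ once Onsager vortices form. We prove matching lower bounds for all thermometers, away from the clustering transition. At $\beta=0$, the cluster and dipole thermometers of Phys. Rev. Lett. **120**, 034504 (2018) need at least of order $N/\ln^2N$ times as many snapshots for the same precision.

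---

Two-dimensional turbulence can organise itself into a few long-lived eddies that span the fluid. Onsager explained this by treating the flow as a gas of point vortices, whose bounded phase space admits negative absolute temperatures [1]. Such states have now been observed in Bose–Einstein condensates [2,3]. It is therefore important to know how the vortex temperature should be measured, and how precisely it can be known.

Groszek *et al.* [4] introduced the standard method. Vortices are classified into clusters, dipoles and free vortices [5,6], and the resulting fractions are compared with Monte Carlo curves. The method has been applied to experiments [3] and to finite-temperature condensates [7]. Other analyses use machine learning [8] or comparison with equilibrium vortex distributions [2,9]. Each relies on computed reference states, as does a reading based on the energy, which requires the equation of state. To our knowledge, none has a proven error bound, and the best attainable precision has not been determined.

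In other systems, reference states can be avoided by using derivatives of the energy [10], energy changes under virtual moves [11,12], or Besag's pseudolikelihood [13]. For Ising models the last method has rigorous guarantees [14–16], which assume that $\beta$ times the coupling matrix has bounded norm. For vortices this norm is of order $N|\beta|$, and the signs are constrained by the net circulation, so those guarantees do not apply directly.

Here we adapt the virtual-move idea by exchanging opposite circulations within cells about one screening length across. We first define the thermometer and give its confidence interval. We then determine its precision, show that this is optimal, and compare it with that of Ref. [4]. All proofs are in the Supplemental Material.

We consider $N$ vortices with positions $x_i$ and signs $s_i=\pm1$ in a domain $\Omega$, scaled to lie in the unit square. The Dirichlet Green function is $G(x,y)=-\ln|x-y|+g(x,y)$, and $G_{ij}=G(x_i,x_j)$. In units of $\rho_s\kappa^2/2\pi$, with $\rho_s$ the superfluid density and $\kappa$ the circulation quantum, the energy is

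$$H=\sum_{i<j}s_is_jG_{ij}+\frac12\sum_i g(x_i,x_i).\tag{1}$$

The two critical points of Ref. [4] are then $\beta_{\rm BKT}=4$ and $\beta_{\rm EBC}=-8/N$. Snapshots are drawn independently from the canonical distribution proportional to $w(x)e^{-\beta H}$, at fixed net circulation. The weight $w$ may be unknown. It contains every effect that does not depend on the signs, such as hard cores, core energies and pinning potentials.

Exchanging the signs of a vortex $i$ and an antivortex $j$ changes the energy by $-2u_{ij}$, where

$$u_{ij}=\sum_{k\ne i,j}s_k(G_{ik}-G_{jk}).\tag{2}$$

We divide the unit square into $q^2$ equal cells and put $n=N/q^2$. With the clipped function $f(u)=\max\{-1,\min(1,u/\sqrt n)\}$, of the type used by Huber [17], we define

$$\Phi(\beta)=\sum_{\substack{s_i=+1,\ s_j=-1\\ i,j\text{ in the same cell}}}f(u_{ij})\,[1+\tanh\beta u_{ij}].\tag{3}$$

The bracket is twice the heat-bath acceptance probability of the exchange. Let $\Phi_{\rm tot}$ be the sum of $\Phi$ over the snapshots. It is strictly increasing unless all its $u_{ij}$ vanish, and **the reading $\hat\beta$ is its zero**. (We set $\hat\beta=0$ if there is no unique zero.) Evaluating $\Phi$ takes $O(N^2)$ operations and does not involve $w$.

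**Theorem 1.** *Take any $N$, $\Omega$, $w$, $\beta$ and net circulation, and choose $q$ without reference to the signs. At fixed positions, $\Phi(\beta)$ has mean zero and variance at most $V(\beta)$, the explicit function of the positions in Eq. (S2). If $|\beta|\le\beta_{\max}$, the interval*

$$\Big\{\beta':\ \Phi_{\rm tot}(\beta')^2\le\alpha^{-1}\sum_{\rm snapshots}V(\beta_{\max})\Big\}\tag{4}$$

*contains $\beta$ with probability at least $1-\alpha$. The vortex number may differ between snapshots.*

To determine the precision, we consider a neutral gas at large $N$. We call a configuration *admissible* if all vortices are farther than a fixed distance $d$ from the wall and at least $\xi$ apart, with $\eta=N\xi^2$ fixed. This corresponds to enlarging the container at fixed vortex density and core size. From now on, $w$ is any weight supported on admissible configurations.

The data themselves can select the cells. Let $H_*$ be the median energy, defined as the $\lceil M/2\rceil$-th smallest. We take $q$ to be the largest power of two satisfying

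$$q\le\max\Big\{1,\ \min\big(e^{-2H_*/N},\sqrt{N/n_0}\big)\Big\},\tag{5}$$

where $n_0$ is a constant depending only on $\Omega$, $d$ and $\eta$.

**Theorem 2.** *Fix $B>0$ and $\alpha>0$. There is a constant $C$ such that the following hold for large $N$.*

*(a) If $-B/N\le\beta\le B$ and $M(1+N|\beta|)\ge C$, then with probability at least $1-\alpha$,*

$$|\hat\beta-\beta|\le\frac CN\sqrt{\frac{1+N|\beta|}{M}}.\tag{6}$$

*(b) Fix $\varepsilon>0$, and let $-B/N\le\beta\le0$ and $M\ge1$. The probability that both $H_*\ge\varepsilon N^2$ and $|\hat\beta-\beta|>C\varepsilon^{-1}N^{-3/2}M^{-1/2}$ is at most $\alpha$. There are constants $\varepsilon_0,B_0>0$ such that $H_*\ge\varepsilon_0N^2$ with probability tending to one whenever $\beta\le-B_0/N$.*

Since $B$ is arbitrary, the range includes both $\beta_{\rm EBC}$ and $\beta_{\rm BKT}$. An energy of order $N^2$ signals macroscopic Onsager vortices. In that phase, and at any fixed positive $\beta$, a single snapshot gives relative error $O(N^{-1/2})$.

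Knowledge of $w$ and unlimited calibration cannot improve these rates.

**Theorem 3.** *Let $w$ be known and independent of $\beta$. For any thermometer using $M$ snapshots, each window below contains a $\beta$ at which the error is at least the stated value with probability at least $1/4$. Here $b>0$ is fixed, and $c>0$ is independent of $N$ and $M$.*

| Window | Unavoidable error |
|---|---|
| $[\beta_1,2\beta_1]$, with $2/N\le\beta_1\le B$ | $c\,(\beta_1/NM)^{1/2}$ |
| Width $b/N$, inside $[-B/N,2/N]$, with $\langle H\rangle\le CN$ | $c\,N^{-1}M^{-1/2}$ |
| Any window of width $b/N$ | $c\,N^{-3/2}M^{-1/2}$ |

*The condition $\langle H\rangle\le CN$ holds at least for $\beta\ge-B_1/N$, with a constant $B_1>0$.*

The first two rows match Theorem 2(a), and the third matches Theorem 2(b). The second row also shows that a single snapshot of the unclustered gas cannot resolve a vanishing fraction of $|\beta_{\rm EBC}|$, however many vortices it contains.

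We now compare with the fractions $p_c$ and $p_d$ of clustered and dipole vortices. For a perfectly calibrated fraction $p$ with standard deviation $\sigma_p$, the propagated uncertainty is $\delta\beta_p=\sigma_p/(\sqrt M\,|\partial_\beta\langle p\rangle|)$.

**Theorem 4.** *Let $w$ be uniform on admissible configurations, with $\eta$ sufficiently small. At $\beta=0$ and for large $N$, both $p=p_c$ and $p=p_d$ satisfy*

$$\delta\beta_p\ge\frac{c}{\sqrt{NM}\,\ln N}.\tag{7}$$

At the point where the temperature changes sign, the exchange thermometer is therefore more precise by a factor of at least order $\sqrt N/\ln N$. The information there lies in the long-wavelength flow, to which a classification of neighbours is only weakly sensitive.

We have obtained a vortex thermometer that needs no calibration and attains the optimal rate at positive temperature, in the unclustered gas, and in the Onsager vortex phase. Like the calibration of Ref. [4], the analysis assumes canonical equilibrium. Theorem 1 is explicit at every $N$. Theorems 2–4 are scaling results with unoptimised constants, so they do not quantify the gain at a particular small $N$. At the clustering transition itself, Eq. (6) holds but we have not determined the optimal rate.

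---

# Supplemental material for: Calibration-Free Vortex Thermometry with Optimal Precision

Until the last two sections, all probabilities and averages are over the signs at fixed positions, so $w$ plays no role. We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms of a matrix.

## Exchange identity and variance bound

A *matching* $\pi$ is a set of disjoint pairs $a=(i_a,j_a)$. Put $u_a=u_{i_aj_a}$ and $\sigma_a=s_{i_a}$. Define the matrix $J=J_\pi$ by $J_{aa}=0$ and

$$J_{ab}=G_{i_ai_b}-G_{i_aj_b}-G_{j_ai_b}+G_{j_aj_b}\qquad(a\ne b).$$

Call a pair *open* if its signs are opposite. Condition on the set of open pairs of $\pi$ and on the signs of all other vortices. Every choice of the remaining $\sigma_a$ has the same net circulation, so these variables form an unconstrained Ising model. The part of $H$ containing $\sigma_a$ is $\sigma_au_a$, and $u_a=\text{const}+\sum_{b\text{ open}}J_{ab}\sigma_b$.

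Let $r_a=\sigma_a+\tanh\beta u_a$, $\tau_a=\operatorname{sech}^2\beta u_a$ and $\partial_aF=\frac12(F|_{\sigma_a=1}-F|_{\sigma_a=-1})$. The conditional mean of $\sigma_a$ is $-\tanh\beta u_a$, so every function $F$ satisfies

$$\langle r_aF\rangle=\langle\tau_a\,\partial_aF\rangle.\tag{S1}$$

The following bound adapts Chatterjee's argument [14].

**Lemma 1.** *Let $f_a$ be a function of $u_a$ with $|f_a|\le1$ and Lipschitz constant $\lambda$. Then $X=\sum_{a\text{ open}}f_ar_a$ has mean zero, and*

$$\langle X^2\rangle\le V_\pi:=|\pi|\,(1+|\beta|\|J\|)+\tfrac54(\lambda+|\beta|)^2\|J\|_F^2.$$

*Proof.* Since $\partial_af_a=0$, the mean vanishes by (S1). Each diagonal term of $\langle X^2\rangle$ equals $\langle f_a^2\tau_a\rangle\le1$.

For $a\ne b$, let $\tilde f_b$ be $f_b$ with $\sigma_a$ reversed. Equation (S1) and the discrete product rule give

$$\langle f_ar_af_br_b\rangle=\langle f_a\tau_a(\partial_af_b)r_b\rangle+\langle f_a\tau_a\tilde f_b\,\partial_ar_b\rangle.$$

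By (S1) at $b$, the first term equals $\langle\tau_b(\partial_af_b)\,\partial_b(f_a\tau_a)\rangle$. As $\operatorname{sech}^2$ is 1-Lipschitz, this is at most $\lambda(\lambda+|\beta|)J_{ab}^2$. For the second term we use

$$|\tilde f_b-f_b|\le2\lambda|J_{ab}|,\qquad|\partial_ar_b|\le|\beta J_{ab}|,\qquad|\partial_ar_b-\beta J_{ab}\tau_b|\le\beta^2J_{ab}^2.$$

That term is therefore at most $\beta J_{ab}\langle v_av_b\rangle+(2\lambda|\beta|+\beta^2)J_{ab}^2$, where $v_a=f_a\tau_a$.

Now sum over $a\ne b$, using $|v_a|\le1$ and $\lambda^2+3\lambda|\beta|+\beta^2\le\frac54(\lambda+|\beta|)^2$. Restricting $J$ to the open pairs increases neither norm, so the conditioning can be removed. ∎

*Proof of Theorem 1.* Let $n_{\max}$ be the largest cell occupancy. Number the vortices of each cell consecutively, and group the same-cell pairs $(i,j)$ by the value of $i+j$ modulo $n_{\max}$. This divides them into at most $n_{\max}$ matchings.

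Since $f$ is odd and $u_{ji}=-u_{ij}$, $\Phi$ is the sum of the corresponding variables $X$, with $f_a=f$ and $\lambda=n^{-1/2}$. Hence $\langle\Phi\rangle=0$, and Minkowski's inequality gives

$$\langle\Phi(\beta)^2\rangle\le V(\beta):=\Big(\sum_\pi\sqrt{V_\pi}\Big)^2.\tag{S2}$$

The function $V$ increases with $|\beta|$. Equation (4) follows from independence of the snapshots and Chebyshev's inequality. It is an interval because $\Phi_{\rm tot}$ is monotonic. ∎

## Electrostatic estimates

Configurations are now neutral and admissible. The positive constants $C,c$ may change between occurrences, but never depend on $N$, $M$, $q$, $\beta$ or the configuration. We write $\ell=1/q$ and $K=q^2$, so that $N=Kn$. Throughout, $n$ is bounded below by a positive constant.

The hard core gives two counting bounds. For every $r>0$, at most $CNr^2$ other vortices lie within distance $r$ of a given vortex. A rectangle with sides $l_1,l_2$ holds at most $CN(l_1+N^{-1/2})(l_2+N^{-1/2})$ vortices, so a cell holds at most $Cn$. Since $g$ is bounded away from the wall, it follows that

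$$0\le G_{ij}\le C\ln N,\qquad\sum_{j\ne i}(G_{ij}+G_{ij}^2)\le CN.\tag{S3}$$

Following Onsager [18], we smear the vortices. For $\rho\le d/2$, let $\nu_x$ be the uniform probability measure on the disk of radius $\rho$ about $x$. Put $\nu_i=\nu_{x_i}$ and $\omega=\sum_is_i\nu_i$. The energy norm, $\|\mu\|_G^2=\iint G\,d\mu\,d\mu$, satisfies

$$\|\mu\|_G=\sup\Big\{\int\chi\,d\mu:\ \chi\in H^1_0(\Omega),\ \int|\nabla\chi|^2\le2\pi\Big\},\tag{S4}$$

where $G$ and $\chi$ are extended by zero outside $\Omega$. We fix a Lipschitz cutoff $\zeta$ that vanishes near the wall and equals one at distances of at least $d/2$ from it.

Put $A_{ii}=0$ and $A_{ij}=G_{ij}-\iint G\,d\nu_i\,d\nu_j$ for $i\ne j$. Smearing does not affect the harmonic part $g$. The smeared logarithm is radially decreasing, lies below $-\ln r$, and equals it for $r\ge2\rho$. Thus $0\le A_{ij}\le\max\{0,\ln(2\rho/|x_i-x_j|)\}$, and

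$$2H=\|\omega\|_G^2+s^TAs-N\big(\ln\rho^{-1}+\tfrac14\big),\qquad\sum_j(A_{ij}+A_{ij}^2)\le CN\rho^2.\tag{S5}$$

In particular, $\|A\|\le CN\rho^2$ and $\|A\|_F^2\le CN^2\rho^2$.

Now take $\rho=d\ell/2$. If $|x-y|\le2\ell$, integrating $\nabla\chi$ along the segment and applying Cauchy–Schwarz on each disk gives

$$\Big|\int\chi\,d(\nu_x-\nu_y)\Big|^2\le C\int_{|z-x|<3\ell}|\nabla\chi(z)|^2\,dz.\tag{S6}$$

Consider a family of such dipoles $\mu_a=\nu_{x_a}-\nu_{y_a}$, with at most $k$ of the points $x_a$ in any cell. By (S4) and (S6), their Gram matrix $\Gamma$ in the energy norm obeys

$$\|\Gamma\|\le Ck,\qquad\Gamma_{aa}\le C,\qquad\sum_b\Gamma_{ab}^2\le\|\Gamma\|\,\Gamma_{aa}\le Ck.\tag{S7}$$

For a matching of same-cell pairs, $J$ is the off-diagonal part of $\Gamma+P^TAP$. Here $k\le Cn$, and $P$ has the orthogonal columns $e_{i_a}-e_{j_a}$. Therefore

$$\|J\|\le Cn,\qquad\sum_bJ_{ab}^2\le Cn.\tag{S8}$$

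If $|\beta|n$ is bounded, each $V_\pi$ in (S2) is then at most $CN$, and

$$V(\beta)\le Cn^2N.\tag{S9}$$

Finally, let $\mathbb P_0$ and $\mathbb E_0$ refer to uniformly random neutral signs. For a symmetric matrix $Y$ with $\|Y\|\le c$,

$$\mathbb E_0\exp(s^TYs-\operatorname{tr}Y)\le C\exp(C\|Y\|_F^2).\tag{S10}$$

For independent signs, this is the exponential-moment form of the Hanson–Wright inequality [19]. To impose neutrality, divide the vortices into three nearly equal groups. Split the off-diagonal part of $Y$ into three block matrices, each involving only two groups. By Stirling's formula, the law of at most $3N/4$ neutral signs has bounded density relative to independent signs. Hölder's inequality then gives (S10).

## Free energy at fixed positions

Let $Z(\beta)=\mathbb E_0e^{-\beta H}$. The term $\frac14\beta N\ln N$ below is familiar for the two-component plasma at fixed temperature; see Refs. [20,21] for fixed-temperature expansions. We need an estimate that is uniform in the positions and down to $\beta=1/N$.

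**Lemma 2.** *For any fixed $B$ and $1/N\le\beta\le B$,*

$$\big|\ln Z(\beta)-\tfrac14\beta N\ln(\beta N)\big|\le C\beta N.$$

*Proof.* For the upper bound, take $\rho=c(\beta N)^{-1/2}$ with $c$ small, and drop $\|\omega\|_G^2$ from (S5). Then $\beta\|A\|$ is small and $\beta^2\|A\|_F^2\le C\beta N$, so (S10) gives the claim.

For the lower bound, take $q=\lfloor\sqrt{\beta N}\rfloor$ and $\rho=d\ell/2$. Then $K\le\beta N$ and $1/\beta\le n\le4/\beta$. Order the cell centres $z_1,\dots,z_K$ along a path through adjacent cells, and order the vortices cell by cell. Let $\mathcal E$ be the event that every partial sum of the signs has modulus less than $L=\lceil\sqrt n\rceil+1$.

The path graph on $2L-1$ vertices has top eigenvalue $2\cos(\pi/2L)$, and its top eigenvector has squared weight $1/L$ at the centre. Since $N$ is even, $\mathcal E$ contains at least $L^{-1}[2\cos(\pi/2L)]^N$ neutral sequences. There are at most $2^N/\sqrt N$ neutral sequences in all, so

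$$\mathbb P_0(\mathcal E)\ge e^{-CK}.$$

Let $T_k$ be the total sign in the first $k$ cells, and $z(i)$ the centre of the cell containing $i$. Summation by parts gives

$$\omega=\sum_{k<K}T_k(\nu_{z_k}-\nu_{z_{k+1}})+\sum_is_i(\nu_i-\nu_{z(i)}).$$

On $\mathcal E$, the first sum has squared norm at most $CKL^2\le CN$, by (S7). The second has squared norm $s^T\Gamma s$, with $\|\Gamma\|\le Cn$, $\operatorname{tr}\Gamma\le CN$ and $\|\Gamma\|_F^2\le CnN$. With $Y=2\Gamma+A$, Eq. (S5) gives on $\mathcal E$

$$2H\le-N\ln q+CN+s^TYs.$$

Apply (S10) to $cY/n$ and use Jensen's inequality:

$$\mathbb E_0[s^TYs\mid\mathcal E]\le\operatorname{tr}Y+\frac nc\ln\frac{Ce^{CK}}{\mathbb P_0(\mathcal E)}\le CN.$$

A second use of Jensen's inequality gives $\ln Z\ge\ln\mathbb P_0(\mathcal E)-\beta\,\mathbb E_0[H\mid\mathcal E]$, which is the required bound. ∎

Chernoff's inequality, with Lemma 2 at $\beta/2$, $\beta$ and $2\beta$, now gives

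$$\mathbb P\big(|H+\tfrac14N\ln(\beta N)|\ge tN\big)\le Ce^{-t}\qquad(2/N\le\beta\le B).\tag{S11}$$

Decreasing $\beta$ makes $H$ stochastically larger, so also

$$\mathbb P(H\le-tN)\le Ce^{-t}\qquad(\beta\le2/N).\tag{S12}$$

## Distribution of exchange energies

The slope of $\Phi$ comes from exchanges whose energies are neither too large nor too small. Call a cell *mixed* if it holds at least $n/8$ vortices of each sign and all its open pairs satisfy $|u_{ij}|\le C_1n$.

**Lemma 3.** *There are $n_0\ge24$, $C_1$ and $c_0>0$, depending only on $\Omega,d,\eta$, with the following property. If $n\ge n_0$, and either $q=1$ or $2H+N\ln q\le0$, then at least $c_0K$ cells are mixed.*

*Proof.* For $q=1$ this follows from neutrality and (S3). Otherwise take $\rho=\theta d\ell/2$, with $0<\theta\le1$. Equation (S5) gives

$$\|\omega\|_G^2\le CN[\theta^2n+\ln(2/\theta)].\tag{S13}$$

For the cell with centre $z$, let $Q_z$ be its total sign, and put

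$$\chi_z(x)=\zeta(x)\min\{1,\operatorname{dist}(x,\text{exterior of the cell})/(\theta\ell)\}.$$

These functions have disjoint supports and satisfy $\int|\nabla\chi_z|^2\le C/\theta$. Hence (S4) gives $\sum_z(\int\chi_z\,d\omega)^2\le C\|\omega\|_G^2/\theta$.

Only vortices within $2\theta\ell$ of the cell boundary contribute to $Q_z-\int\chi_z\,d\omega$. If $\theta^2n\ge1$, there are at most $C\theta n$ of them. Therefore

$$\sum_zQ_z^2\le CKn^2\Big[\theta+\frac{\ln(2/\theta)}{\theta n}\Big].$$

Cells with at least $n/2$ vortices together hold at least $N/2$ vortices. There are thus at least $3c_0K$ such cells, for some $c_0>0$. Choose $\theta$ small and then $n_0$ large, so that at most $c_0K$ cells have $|Q_z|>n/4$. At least $2c_0K$ cells then hold $n/8$ or more vortices of each sign.

Next take $\theta=1$, and let $\phi$ be the potential of $\omega$. By (S13), $\int|\nabla\phi|^2\le CKn^2$. For all but $c_0K$ cells, the integral of $|\nabla\phi|^2$ within $4\ell$ of the centre is therefore at most $Cn^2$. For $s_i=+1$ and $s_j=-1$,

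$$u_{ij}=\int\phi\,d(\nu_i-\nu_j)-\|\nu_i-\nu_j\|_G^2+\sum_{k\ne i,j}s_k(A_{ik}-A_{jk}).$$

In those cells, (S5)–(S7) bound its modulus by $C_1n$. ∎

**Lemma 4.** *Fix $\alpha',\Lambda>0$. There are $c,\epsilon\in(0,1)$ such that, for large $N$, $n\ge n_0$ and $|\beta|n\le\Lambda$, the following holds with probability at least $1-\alpha'$. If at least $c_0K$ cells are mixed, then at least $cnN$ open pairs in mixed cells have $|u_{ij}|\ge\epsilon\sqrt n$.*

*Proof.* We first treat $n\ge n_1$, where $n_1$ is a large constant chosen below. Any $c_0K$ mixed cells contain at least $c_2nN$ open pairs, with $c_2=c_0/64$.

Divide each cell into $m^2$ subcells. Call a same-cell pair $(i,j)$ *regular* if $|x_i-x_j|\ge\delta\ell$ and the subcells of $i$ and $j$ each hold at least $\delta n/m^2$ vortices. This depends only on the positions. At most $\delta N$ vortices lie in sparser subcells, so at most $C\delta nN$ pairs are irregular, whatever the value of $m$. Fix $\delta$ so that this is at most $c_2nN/4$.

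For a regular pair, put $\gamma_k=G_{ik}-G_{jk}$. Let $U$ and $U'$ consist of the other vortices in the subcells of $i$ and $j$, respectively. For $k\in U$ and $k'\in U'$,

$$\gamma_k-\gamma_{k'}\ge2\ln(\delta m/\sqrt2-1)-4\sup|g|\ge2,$$

once $m$ is a sufficiently large constant. The supremum is over admissible positions. For large $n_1$, both sets have at least $cn$ members.

If the cell is mixed, it contains at least $cn^2$ open pairs $(k,k')$ that avoid $i,j$ and have $|\gamma_k-\gamma_{k'}|\ge1$. Indeed, if the majority signs of $U$ and $U'$ differ, we pair those majorities. If they agree, each of the at least $n/8-2$ vortices of the opposite sign can be paired with the whole majority of $U$ or with that of $U'$.

For a pair $b=(k,k')$ in this cell that avoids $i,j$, put $y_b=\operatorname{sgn}(\gamma_k-\gamma_{k'})$ if $|\gamma_k-\gamma_{k'}|\ge1$, and $y_b=0$ otherwise. Define

$$R=\sum_{b\text{ open}}y_br_b.$$

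These pairs form at most $Cn$ matchings, each of size at most $Cn$. Lemma 1 with $\lambda=0$, together with (S8), gives $\langle R^2\rangle^{1/2}\le Cn^{3/2}$.

For $t>0$, let $F$ be $u_{ij}/(t+2)$ clipped to $[-1,1]$. By (S1),

$$\langle FR\rangle=\sum_b\big\langle\mathbf 1_{b\text{ open}}\,\tau_b\,y_b\,\partial_bF\big\rangle.$$

Every term is nonnegative, because $u_{ij}$ depends on $\sigma_b$ through $\sigma_b(\gamma_k-\gamma_{k'})$. If $|u_{ij}|\le t$ and $y_b\ne0$, then $y_b\partial_bF\ge1/(t+2)$. In a mixed cell, $\tau_b\ge c$. Since $|F|\le1$, we conclude that

$$\mathbb P(\text{the cell is mixed and }|u_{ij}|\le t)\le C(t+2)/\sqrt n.$$

Take $t=\epsilon\sqrt n$. The expected number of regular pairs that lie in mixed cells and have $|u_{ij}|\le t$ is at most $C(\epsilon+n^{-1/2})nN$. For small $\epsilon$ and large $n_1$, Markov's inequality makes this number less than $c_2nN/4$ with probability at least $1-\alpha'$. At least $c_2nN/2$ suitable pairs remain.

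For $n_0\le n\le n_1$, the argument is deterministic. With $\psi_i=\sum_{k\ne i}s_kG_{ik}$, a vortex $i$ and an antivortex $j$ satisfy

$$u_{ij}=\psi_i-\psi_j+2G_{ij}.\tag{S14}$$

For vortices $i,i'$ and antivortices $j,j'$ in one cell, it follows that

$$u_{ij}-u_{ij'}-u_{i'j}+u_{i'j'}=2\ln\frac{|x_i-x_{j'}|\,|x_{i'}-x_j|}{|x_i-x_j|\,|x_{i'}-x_{j'}|}+o(1).$$

The remainder comes from $g$, and tends to zero uniformly because $\ell\le\sqrt{n_1/N}$.

A mixed cell holds three vortices $X_1,X_2,X_3$ and three antivortices. Suppose that all the logarithms formed from these six points vanish. The unique circle or line through the antivortices is then an Apollonius circle of both $(X_1,X_2)$ and $(X_1,X_3)$. Both $X_2$ and $X_3$ would be the inverse point of $X_1$ in it, which is impossible.

In units of $\xi$, all distances between the six points lie in $[1,\sqrt{2n_1/\eta}]$. By compactness, the largest of the logarithms is bounded away from zero. Each mixed cell therefore has an open pair with $|u_{ij}|\ge c$. Since $n\le n_1$, the lemma follows after decreasing $c$ and $\epsilon$. ∎

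## Precision of the exchange thermometer

*Proof of Theorem 2(a).* The median can exceed a threshold, or fall below it, only if at least half the snapshots do so. Markov's inequality and (S11)–(S12) therefore show that, with probability at least $1-\alpha/3$, the rule (5) gives

$$c(1+N|\beta|)\le q^2\le C(1+N|\beta|).\tag{S15}$$

Only a bounded number of powers of two satisfy (S15). For each of them $|\beta|n\le C$, and the rule also ensures $n\ge n_0$. A union bound over these values shows that each of the following holds for the selected $q$, with an additional failure probability of at most $\alpha/3$:

1. $|\Phi_{\rm tot}(\beta)|\le Cn\sqrt{NM}$, by (S9) and Chebyshev's inequality.
2. The conclusion of Lemma 4 fails in fewer than $M/4$ snapshots, by Markov's inequality with small $\alpha'$.

At least $M/2$ snapshots have $H\le H_*$. By (5), each of these satisfies the hypothesis of Lemma 3. At least $M/4$ snapshots therefore contain $cnN$ same-cell open pairs with $\epsilon\sqrt n\le|u_{ij}|\le C_1n$.

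Every term of

$$\Phi'(\beta')=\sum u_{ij}f(u_{ij})\operatorname{sech}^2\beta'u_{ij}$$

is nonnegative. For $|\beta'-\beta|\le1/n$, each of the pairs just found contributes at least $c\sqrt n$. Thus $\Phi_{\rm tot}'\ge cMn^{3/2}N$ on this interval. Together with item 1, this places the unique zero within

$$\frac{Cn\sqrt{NM}}{Mn^{3/2}N}=\frac{Cq}{N\sqrt M}$$

of $\beta$, provided that this distance is less than $1/n$. The proviso holds when $Mq^2$ exceeds a constant. Equation (S15) now gives Eq. (6). ∎

*Proof of Theorem 2(b).* If $H_*\ge\varepsilon N^2$, then $q=1$ and at least half the snapshots have $H\ge\varepsilon N^2$. In each of these, (S14) and $G\ge0$ give

$$\sum_{s_i=+1,\,s_j=-1}u_{ij}\ge\frac N2\sum_is_i\psi_i\ge\frac N2(2H-CN)\ge\frac{\varepsilon N^3}2.$$

We have $uf(u)\ge|u|-\sqrt N$, and $|u_{ij}|\le CN$ by (S3). Hence $\Phi_{\rm tot}'\ge c\varepsilon MN^3$ for $|\beta'-\beta|\le1/N$. By (S9) with $q=1$, $|\Phi_{\rm tot}(\beta)|\le CN^{3/2}\sqrt M$ except with probability $\alpha$. The ratio of these bounds is less than $1/N$ for large $N$, and gives the stated error.

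For the last assertion, give positive signs to the $N/2$ vortices with the largest first coordinate $x^{(1)}$. Let $t_0$ be a median of that coordinate. The test function $\chi=\zeta\,(x^{(1)}-t_0)$ gives

$$\int\chi\,d\omega=\sum_i|x_i^{(1)}-t_0|\ge cN,$$

by the counting bound for rectangles. So $\|\omega\|_G^2\ge cN^2$, with $c$ independent of $\rho$. For a small fixed $\rho$, Eq. (S5) shows that this sign assignment has $H\ge2\varepsilon_0N^2$, for some $\varepsilon_0>0$.

For negative $\beta$, therefore, $\mathbb P(H<\varepsilon_0N^2)\le2^Ne^{-|\beta|\varepsilon_0N^2}$. This tends to zero if $\beta\le-1/(\varepsilon_0N)$. Markov's inequality transfers the conclusion to $H_*$. ∎

## Limits for all thermometers

Averages now include the positions.

*Proof of Theorem 3.* We use Le Cam's two-point method [22]. Consider a window of width $W$ over which $\langle H\rangle$ decreases by $\Delta E$. Divide it into $k=\lfloor\sqrt{MW\Delta E}\rfloor+1$ equal parts. On one part, $[\beta',\beta'']$, the decrease is at most $\Delta E/k$.

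The two relative entropies between the laws of $M$ snapshots at $\beta'$ and $\beta''$ sum to

$$M(\beta''-\beta')\big(\langle H\rangle_{\beta'}-\langle H\rangle_{\beta''}\big)\le MW\Delta E/k^2\le1.$$

One of them is at most $1/2$, so Pinsker's inequality bounds the total variation distance by $1/2$. At one of the two endpoints, any thermometer therefore has error at least

$$\frac W{2k}\ge\frac{W}{2(1+\sqrt{MW\Delta E})}\tag{S16}$$

with probability at least $1/4$.

In the first row of the table, $\Delta E\le CN$ by (S11), which is uniform in the positions. In the second, $\Delta E\le CN$ by the hypothesis and (S12). In the third, $\Delta E\le CN^2$ by (S3). Substitution in (S16) gives the three bounds.

Finally, (S3) and (S10) give $\langle e^{2B_1H/N}\rangle_0\le C$ for small $B_1$. Since $\langle H\rangle_0\ge-CN$, Jensen's inequality gives $\langle e^{B_1H/N}\rangle_0\ge c$. The ratio of these two averages is $\langle e^{B_1H/N}\rangle_{-B_1/N}$, which is therefore bounded. Jensen's inequality yields $\langle H\rangle_{-B_1/N}\le CN$, and monotonicity extends this to larger $\beta$. ∎

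## Precision of the cluster and dipole thermometers

We use the classification of Ref. [6]. A dipole is a pair of mutual nearest neighbours with opposite signs. A vortex is clustered if it has a like-sign partner such that each of the two is closer to the other than to any vortex of opposite sign.

At $\beta=0$, the positions form a uniform hard-disk gas in the allowed region $D$. The signs are independent of the positions and have law $\mathbb P_0$. Since $\partial_\beta\langle p\rangle=-\operatorname{Cov}(p,H)$, Theorem 4 follows from the two estimates

$$|\operatorname{Cov}(p,H)|\le C\ln N+C\sqrt N\,\sigma_p,\qquad\sigma_p\ge c/\sqrt N.\tag{S17}$$

*Covariance at fixed positions.* Let $T_i$ be the rank, by distance, of the nearest opposite-sign neighbour of $i$. Sampling without replacement gives $\mathbb P_0(T_i>t)\le2^{-t}$ for integer $t$.

To classify $i$, reveal its sign and then those of its neighbours in order, until an opposite sign appears. Repeat this for each like-sign neighbour found. If $j_t$ is the $t$-th neighbour of $i$, the number $T$ of revealed signs satisfies

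$$T\le1+T_i+\sum_t\mathbf 1_{T_i>t}\,T_{j_t}.$$

The Minkowski and Cauchy–Schwarz inequalities give $\mathbb E_0T^2\le C$.

Suppose that $T\le N/2$. Given the revealed signs, each remaining sign has mean $O(T/N)$. The product of two remaining signs has mean $-1/(N-1)+O(T^2/N^2)$, compared with $-1/(N-1)$ before conditioning. By (S3), the conditional mean of $H$ therefore differs from $\mathbb E_0H$ by at most $CT^2\ln N$. For $T>N/2$, the same bound follows from $|H|\le CN^2$.

The class of $i$ is determined by the revealed signs, so its indicator has covariance at most $C\ln N$ in modulus with $H$. Averaging over $i$ gives the same bound for $p$.

*Contribution of the positions.* By the law of total covariance, the remaining contribution is at most $\sigma_p\sqrt{\operatorname{Var}h}$, where

$$h(x)=\mathbb E_0H=\frac12\sum_ig(x_i,x_i)-\frac1{N-1}\sum_{i<j}G_{ij}.$$

By (S3), moving one vortex changes $h$ by at most $C$.

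We use Wu's Poincaré inequality [23]. Suppose that changing $x_j$ changes the conditional law of $x_i$ by at most $c_{ij}$ in total variation, and that $\max_i\sum_jc_{ij}\le1/2$. Then $\operatorname{Var}h\le2\sum_i\langle\operatorname{Var}_ih\rangle$, where $\operatorname{Var}_i$ is the variance in $x_i$ with all other positions fixed.

Here $c_{ij}\le\pi\xi^2/(|D|-N\pi\xi^2)$, so the condition holds for $\pi\eta\le|D|/3$. Hence $\operatorname{Var}h\le CN$, which proves the first estimate in (S17).

*Counting noise.* Choose $2N$ disjoint square boxes in $D$, of side $20r$ with $r=cN^{-1/2}$. Call a box *special* if it contains exactly twelve vortices, arranged as follows relative to its centre:

- Four opposite-sign pairs lie within $r/100$ of the points $(\pm r,0)$ and $(0,\pm r)$, one pair near each point.
- Four vortices of total sign zero lie within $r/100$ of the centre. They form two pairs, each smaller than one fifth of the gap between the pairs.

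For small $\eta$, the admissible positions of this type have volume at least $(c/N)^{12}$. Fix twelve labels and condition on all other positions. At least $N$ boxes are then empty, so these twelve vortices form a special box with probability at least $cN\cdot N^{-12}$. Summing over the $\binom N{12}$ choices of labels, the expected number of special boxes is at least $cN$.

Any vortex outside a special box is closer to both members of one outer pair than to any central vortex. The outer pairs are always dipoles, and each central vortex has its nearest opposite-sign neighbour among the central four. Permuting the central signs therefore changes the class of no other vortex.

Condition on all positions, on which boxes are special, and on all signs other than the central ones. The central arrangements are then independent and uniform over six possibilities. Four of these give two dipoles, and the other two give two clusters. Each special box thus contributes a fixed positive amount to the conditional variances of $Np_c$ and $Np_d$. It follows that $\operatorname{Var}(Np)\ge cN$, which is the second estimate in (S17) and completes the proof of Theorem 4. ∎
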